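\documentclass[nofootinbib,preprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\lc}[1]{\mathring{#1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Sym}{{\rm Sym}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Completing the Geometric Trinity of Gravity: all linear teleparallel geometries equivalent to General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two teleparallel members of the {\it Geometric Trinity of Gravity} arise by setting to zero either the non-metricity or the torsion of a flat connection. We consider every Lorentz-invariant system of linear algebraic constraints on these tensors in four dimensions, parity-violating ones included, and determine exactly which give a theory locally equivalent to General Relativity. Up to rescaling the parallel frame and passing to the conjugate connection, there are four: vanishing non-metricity, vanishing torsion, vanishing torsion vector, and no constraint. Exactly eight further systems give unimodular gravity. Every other system fails already in vacuum, where it either has an exact non-Einstein wave solution or cannot carry some Ricci-flat plane wave. In particular, the natural interpolation between the two teleparallel members reproduces linearized gravity but not the full theory. If the connection is to remain a gauge field, no change of Lagrangian repairs an excluded geometry.
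\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
At the end of the 1920s, Einstein explored spacetimes in which distant vectors can be compared without choosing a path \cite{Sauer}. His unified theory was abandoned, but its geometry survived. A flat, metric-compatible connection supports the Teleparallel Equivalent of General Relativity (TEGR) \cite{AP}. Much later, a flat and torsion-free connection was shown to support the Symmetric Teleparallel Equivalent (STEGR) \cite{NY,CGR}. With General Relativity (GR), these theories form the \emph{Geometric Trinity of Gravity} \cite{Trinity}.

Capozziello, De Falco, and Ferrara \cite{CDF} established the equivalence of the three theories for actions, field equations, and spherically symmetric solutions. The first of their closing questions is whether further equivalent formulations exist.

The closest work on this question is that of Beltr\'an Jim\'enez {\it et al.} \cite{GTEGR}, who developed a possibility noted in Ref.~\cite{NY}. They studied the General Teleparallel Equivalent (GTEGR), where the flat connection is unconstrained, and interpreted TEGR and STEGR as two of its gauge fixings. They also remarked that other gauges interpolate between the two (see Refs.~\cite{HohmannRev,Adak} for later developments). A Weyl-geometric equivalent \cite{Formiga} and a unimodular trinity \cite{Nakayama} are known as well. Recent work addresses holonomy \cite{Kok}, hypermomentum \cite{Tiwari}, and interpretation \cite{Mulder}. To our knowledge, no classification of the possible geometries has been given.

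The problem is not settled by the fact that the teleparallel Lagrangian differs from the Ricci scalar by a divergence. A constraint may exclude metrics. For instance, totally symmetric non-metricity without torsion forces the metric to be Hessian, which a generic metric is not \cite{AA}. Moreover, an incomplete gauge fixing imposed in an action can change the field equations \cite{MST}, because its multipliers may act as sources.

Here we solve the problem for all covariant constraints that are linear and algebraic in torsion and non-metricity. They form continuous families, which include every way of discarding irreducible parts of these tensors or of relating them linearly. Checking that the geometries in our list are equivalent to GR is easy. The main result is that there are no others.

Section~\ref{sec:geom} introduces the geometries. Section~\ref{sec:lag} gives the action and states the classification. In Sec.~\ref{sec:fe} we derive the field equations and prove the equivalences. In Sec.~\ref{sec:sol} we exclude the remaining geometries by means of exact solutions. Conclusions are drawn in Sec.~\ref{sec:end}, and two derivations are placed in the Appendices.

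\emph{Notations.} Spacetime is four-dimensional and oriented, with signature $(-,+,+,+)$. Fields are smooth and all statements are local. Over-circles mark Levi-Civita quantities, $D$ is the Levi-Civita derivative, and $\kappa=8\pi G$. Indices are moved with the metric. Juxtaposed vectors denote tensor products, e.g., $(pqr)_{\lambda\mu\nu}=p_\lambda q_\mu r_\nu$, and $\ip{\cdot}{\cdot}$ is the full contraction. We write $V$ for Minkowski vector space, $\Lambda^2$ for antisymmetric rank-two tensors, and $\Sym$ for trace-free symmetric ones. Symmetrization includes the factor $1/2$.

\section{Linear teleparallel geometries}
\label{sec:geom}
We first define the geometries to be compared (Sec.~\ref{sec:classes}), and then recall two operations relating them (Sec.~\ref{sec:ops}).

\subsection{Distortion tensor and constraints}
\label{sec:classes}
Write $\Gamma^\lambda{}_{\mu\nu}=\lc\Gamma^\lambda{}_{\mu\nu}+N^\lambda{}_{\mu\nu}$, where $\nu$ is the derivative index. The \emph{distortion} $N$ carries the same information as torsion and non-metricity,
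\begin{equation}
T^\lambda{}_{\mu\nu}=N^\lambda{}_{\nu\mu}-N^\lambda{}_{\mu\nu},\qquad
Q_{\nu\lambda\mu}=-N_{\lambda\mu\nu}-N_{\mu\lambda\nu}.
\end{equation}
We use the traces $T_\mu=T^\lambda{}_{\mu\lambda}$ and $Q_\mu=Q_{\mu\lambda}{}^\lambda$, and the combinations
\begin{subequations}
\begin{align}
\tilde T^\lambda{}_{\mu\nu}&:=T^\lambda{}_{\mu\nu}-\tfrac13(T_\mu\delta^\lambda_\nu-T_\nu\delta^\lambda_\mu),\qquad
\tilde Q_{\nu\lambda\mu}:=Q_{\nu\lambda\mu}-\tfrac14Q_\nu g_{\lambda\mu},\\
Z_\mu&:=8T_\mu+3Q_\mu=2N^\lambda{}_{\lambda\mu}-8N^\lambda{}_{\mu\lambda}.
\end{align}
\end{subequations}
In terms of the matrices $(N_\nu)^\lambda{}_\mu=N^\lambda{}_{\mu\nu}$, flatness reads
\begin{equation}\label{eq:flat}
\lc R_{\rho\nu}+D_\rho N_\nu-D_\nu N_\rho+[N_\rho,N_\nu]=0,
\end{equation}
where $\lc R_{\rho\nu}$ is the matrix-valued Riemann two-form. A flat connection has a parallel coframe $\theta^a$, so that $\Gamma_\nu=\theta^{-1}\partial_\nu\theta$. If $g=\gamma_{ab}\theta^a\theta^b$, torsion is given by $\dd\theta^a$ and non-metricity by $\dd\gamma_{ab}$.

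A \emph{class} is a linear subspace $W$ of $\mathcal T:=V^{\otimes3}$ invariant under $SO(1,3)$. Invariance under the identity component is enough, since $-1$ acts by a sign. A pair $(g,\Gamma)$ is \emph{admissible} if $\Gamma$ is flat and the components of $N$ in oriented orthonormal frames lie in $W$. Thus a class is an arbitrary system of homogeneous linear algebraic constraints on $T$ and $Q$, built from the metric and the volume form.

We shall use the standard decomposition (see, e.g., Ref.~\cite{Hehl})
\begin{equation}
\mathcal T=\sS\oplus\sH\oplus\sV .
\end{equation}
Here $\sS$ is the irreducible space of totally symmetric trace-free tensors. The space $\sH$ of trace-free tensors of mixed symmetry is the sum of two copies of a real irreducible module of dimension 16. The space $\sV$ is the sum of four copies of $V$, namely three traces and the three-forms. Every class is the sum of its intersections with $\sS$, $\sH$, and $\sV$. We write $\sK:=\Lambda^2\otimes V$ for the class $Q_{\nu\lambda\mu}=0$, and $\sH_0:=\sH\cap\sK$ for its irreducible tensor part.

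\subsection{Rescaling and conjugation}
\label{sec:ops}
The \emph{rescaling} $\theta^a\to e^\sigma\theta^a$ is a projective transformation that preserves flatness \cite{GTEGR}. It gives
\begin{equation}\label{eq:rescale}
N_\nu\to N_\nu+\partial_\nu\sigma\,1,\qquad T_\mu\to T_\mu+3\partial_\mu\sigma,\qquad Q_\mu\to Q_\mu-8\partial_\mu\sigma,
\end{equation}
and leaves $\tilde T$, $\tilde Q$, and $Z$ unchanged.

The \emph{conjugate} connection, familiar from information geometry, is defined by
\begin{equation}
N^*_{\lambda\mu\nu}=-N_{\mu\lambda\nu},\qquad Q^*=-Q,\qquad
T^{*}_{\lambda\mu\nu}=T_{\lambda\mu\nu}+Q_{\mu\lambda\nu}-Q_{\nu\lambda\mu}.
\end{equation}
It is again flat, with parallel coframe $\gamma_{ab}\theta^b$ \cite{Ciaglia}. A star will mark quantities built from it.

\section{Equivalent geometries at the Lagrangian level}
\label{sec:lag}
\subsection{The action}
Contracting Eq.~\eqref{eq:flat} gives the GTEGR Lagrangian \cite{GTEGR}
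\begin{equation}
\mathbb G:=-[N_\lambda,N_\nu]^{\lambda\nu}=\lc R+D_\lambda\big(N^{\lambda\nu}{}_\nu-N^{\nu\lambda}{}_\nu\big).
\end{equation}
The first expression shows that $\mathbb G$ is invariant under rescaling and conjugation. The theory associated with a class $W$ is
\begin{equation}\label{eq:action}
S_W=\frac1{2\kappa}\int\dd^4x\sqrt{-g}\,\big(\mathbb G+2\ip{M}{N}\big)+S_{\rm m},
\end{equation}
where the multiplier $M$ takes values in the annihilator $U:=W^\perp$. The variables are $g$, $\theta$, and $M$. Matter does not couple to $\Gamma$, and has a conserved energy-momentum tensor $\mathfrak T$. For $Q=0$ and $T=0$, this is the usual multiplier form of TEGR and STEGR, with flatness solved through $\theta$ \cite{HohmannVar}.

\subsection{The classification}
\begin{table}[ht]
\caption{The classes equivalent to GR. Within one row, any subset of the two conditions may be imposed, and $t$ is any real constant. TEGR is the full first row, STEGR is the full second row with $t=1/3$, and GTEGR is the empty subset.}
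\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Type & Tensor condition & Vector condition\\ \hline
metric & $\tilde Q=0$ & $Q_\mu=0$\\
symmetric & $\tilde T=0$ & $Q_\mu=tZ_\mu$\\
conjugate & $\tilde T^*=0$ & $Q_\mu=tZ^*_\mu$
\end{tabular}
\end{ruledtabular}
\end{table}

Besides the classes in Table~\ref{tab}, we need eight \emph{unimodular classes}. Four are defined by $Z_\mu=0$ together with any subset of $\{\tilde T=0,\ Q_\mu=0\}$, and the other four are their conjugates.

\medskip\noindent\textbf{Theorem.} \emph{Let $W$ be a class.}
\begin{enumerate}
\item[(A)] \emph{If $W$ is in Table~\ref{tab}, the metrics of the solutions of $S_W$ are locally exactly the solutions of $\lc G_{\mu\nu}=\kappa\mathfrak T_{\mu\nu}$.}
\item[(B)] \emph{If $W$ is unimodular, they are locally exactly the solutions of $\lc G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa\mathfrak T_{\mu\nu}$, with an arbitrary constant $\Lambda$.}
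\item[(C)] \emph{If $W$ is any other class containing $\sS$ or $\sH_0$, then $S_W$ has a vacuum solution whose metric is a non-Einstein pp-wave.}
\item[(D)] \emph{If $W$ contains neither $\sS$ nor $\sH_0$, some analytic Ricci-flat plane wave has no admissible connection on any neighbourhood of the origin.}
\end{enumerate}
\emph{In particular, $S_W$ is equivalent to GR, with matter or merely in vacuum, if and only if $W$ is in Table~\ref{tab}.}

\medskip
Parts (A) and (B) are proved in Sec.~\ref{sec:fe}, part (C) in Sec.~\ref{sec:sol}, and part (D) in Appendix~\ref{app:finite}.

\subsection{A discussion of the list}
The one-form $Q_\mu=\partial_\mu\ln|\det\gamma|$ is closed, so a rescaling always removes it. Hence $\tilde Q=0$ reduces to $Q=0$, while $Q_\mu=0$ only normalizes the frame. If $\tilde T=0$, then $\dd\theta^a=\tau\wedge\theta^a$ for a one-form $\tau$. Differentiating gives $\dd\tau\wedge\theta^a=0$, so $\dd\tau=0$ and a rescaling gives $T=0$. If $Q_\mu=tZ_\mu$ with $t\neq0$, then $T_\mu$ is closed and can be removed.

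Therefore, \emph{up to rescaling and conjugation, Table~\ref{tab} consists of four geometries}:
\begin{equation}\label{eq:four}
Q_{\nu\lambda\mu}=0,\qquad T^\lambda{}_{\mu\nu}=0,\qquad T_\mu=0,\qquad\text{no constraint}.
\end{equation}
The first two are the minimal ones, which characterizes TEGR and STEGR. Before these identifications, STEGR has a twin $T^*=0$. Its parallel vector fields are gradients, and in general it has both torsion and non-metricity.

\section{Field equations}
\label{sec:fe}
\subsection{The general equations}
Varying $M$ gives $N\in W$. Let now $\delta g_{\mu\nu}=2k_{\mu\nu}$ and $\delta\theta=\theta\varepsilon$, so that
\begin{equation}
\delta\Gamma_\nu=D_\nu\varepsilon+[N_\nu,\varepsilon],\qquad
g_{\lambda\rho}\,\delta\lc\Gamma^\rho{}_{\mu\nu}=D_\nu k_{\lambda\mu}+D_\mu k_{\lambda\nu}-D_\lambda k_{\mu\nu}.
\end{equation}
We vary the orthonormal frame by $\delta e_A=-ke_A$ and hold the frame components of $M$ fixed. With $w:=\varepsilon-k$, the frame components of $N$ change by
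\begin{equation}\label{eq:dN}
\bar\delta N_{\lambda\mu\nu}=D_\nu w_{\lambda\mu}+[N_\nu,w]_{\lambda\mu}+D_\lambda k_{\mu\nu}-D_\mu k_{\lambda\nu}-N_{\lambda\mu\rho}k^\rho{}_\nu .
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:parts}
\ip{M}{\bar\delta N}=\ip{X}{k}-\ip{E}{w}+\text{divergence},
\end{equation}
where
\begin{subequations}\label{eq:EX}
\begin{align}
E^{\lambda\mu}&:=D_\nu M^{\lambda\mu\nu}-N_\rho{}^\lambda{}_\nu M^{\rho\mu\nu}+N^\mu{}_{\rho\nu}M^{\lambda\rho\nu},\\
X^{\mu\nu}&:=D_\lambda\big(M^{(\mu|\lambda|\nu)}-M^{\lambda(\mu\nu)}\big)-N_{\rho\sigma}{}^{(\mu}M^{|\rho\sigma|\nu)}.
\end{align}
\end{subequations}
The field equations are therefore
\begin{equation}\label{eq:FE}
N\in W,\qquad E^{\lambda\mu}=0,\qquad \lc G^{\mu\nu}=\kappa\mathfrak T^{\mu\nu}+X^{\mu\nu}.
\end{equation}
The question is whether $E=0$ forces the stress $X$ of the multiplier to vanish.

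For $\alpha\in\mathbb R$, a covector $p$, and a symmetric tensor $k$, define
\begin{subequations}
\begin{align}
\Sigma_\alpha(p,k)_{\lambda\mu\nu}&:=\alpha\,k_{\lambda\mu}p_\nu+p_\lambda k_{\mu\nu}-p_\mu k_{\lambda\nu},\\
(\rho_\alpha(k)N)_\nu&:=\alpha[N_\nu,k]-N_\sigma k^\sigma{}_\nu .
\end{align}
\end{subequations}
These are the derivative and algebraic parts of Eq.~\eqref{eq:dN} for $w=\alpha k$. Equations~\eqref{eq:EX} give the pointwise identity
\begin{equation}\label{eq:key}
\ip{X-\alpha E}{k}=\ip{M}{\rho_\alpha(k)N}-\ip{D_\sigma M}{\Sigma_\alpha(\dd x^\sigma,k)}.
\end{equation}

\subsection{The Einstein equations: proof of (A)}
\label{sec:A}
Let $k$ have compact support and put $g_s=g+2sk$. In each row of Table~\ref{tab}, the coframe can follow the metric while remaining admissible.
\begin{itemize}
\item In the metric row, take $\theta_s=\theta(1+2sk)^{1/2}$. The matrix $\gamma_{ab}$ does not change, and both conditions depend only on it.
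\item In the symmetric row, let $\ell=\ln\sqrt{\det g_s/\det g}$ and take $\theta_s=e^\sigma\theta$ with $\sigma=(1-3t)\ell/4$. Then $\tilde T$ is unchanged. Moreover $Z$ changes by $6\,\dd\ell$, and $Q_\mu\dd x^\mu$ by $2\,\dd\ell-8\,\dd\sigma=6t\,\dd\ell$.
\item In the conjugate row, conjugate the previous deformation.
\end{itemize}
In each case $\bar\delta N\in W$ and $w$ has compact support. If $E=0$, Eq.~\eqref{eq:parts} gives $\int\sqrt{-g}\ip{X}{k}=0$ for all $k$. Hence $X=0$ and the Einstein equations hold.

Conversely, every metric locally has an admissible connection. In the metric row, use an orthonormal coframe. In the symmetric row, use $\theta^a=\dd x^a$ in coordinates with $\det g=-1$, for which $T=0$ and $Q_\mu=Z_\mu=0$. In the last row, use its conjugate. Any admissible pair obeying the Einstein equations solves Eqs.~\eqref{eq:FE} with $M=0$.

\subsection{The unimodular equations: proof of (B)}
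By conjugation, it suffices to treat the four classes with $Z_\mu=0$. At fixed $\theta$, their constraints involve the metric only through $\det g$. The previous argument then applies to trace-free $k$ and gives $X=-\Lambda g$. By the contracted Bianchi identity, $\Lambda$ is constant.

Every value of $\Lambda$ occurs. Take $\theta^a=\dd x^a$ with $\det g=-1$, and choose $M$ so that $\ip{M}{N}=\Lambda x^\mu Z_\mu/24$. We have
\begin{equation}
\delta Z_\mu=2\partial_\mu\varepsilon^\lambda{}_\lambda-8\partial_\lambda\varepsilon^\lambda{}_\mu+6\partial_\mu k^\lambda{}_\lambda ,
\end{equation}
so $x^\mu\delta Z_\mu=-24k^\lambda{}_\lambda$ up to a divergence. Thus $E=0$ and $X=-\Lambda g$.

\section{Solutions}
\label{sec:sol}
We now prove part (C). We introduce a grading adapted to pp-waves (Sec.~\ref{sec:weight}) and three families of flat connections (Sec.~\ref{sec:waves}), which we then use as probes (Sec.~\ref{sec:C}). Consequences and examples follow in Secs.~\ref{sec:other} and \ref{sec:ex}.

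\subsection{Null frames and boost weight}
\label{sec:weight}
Consider the pp-waves \cite{Stephani}
\begin{equation}\label{eq:pp}
g=2\,\dd u\,\dd v+h(u,x,y)\,\dd u^2+\dd x^2+\dd y^2,
\end{equation}
with the frame $\xi=\dd u$, $\zeta=\dd v+\frac12h\,\dd u$, $e_1=\dd x$, $e_2=\dd y$. Here $\ip{\xi}{\zeta}=1$, and $e$ will denote a unit vector in the plane of $e_1,e_2$. Put $h_i=\partial_ih$ and
\begin{equation}
n_\alpha(e):=\Sigma_\alpha(e,\xi\xi)=\alpha\,\xi\xi e+e\xi\xi-\xi e\xi .
\end{equation}
The Levi-Civita connection form of this frame and the Einstein tensor are
\begin{equation}\label{eq:omega}
\omega=-\tfrac12h_i\,n_0(e_i),\qquad \lc G=-\tfrac12(h_{11}+h_{22})\,\xi\xi .
\end{equation}
A vacuum solution of Eqs.~\eqref{eq:FE} with metric \eqref{eq:pp} and $\lc G\not\equiv0$ will be called a \emph{null solution}. Its metric is not Einstein.

The \emph{weight} of a product of frame vectors is the number of factors $\xi$ minus the number of factors $\zeta$. It is the boost eigenvalue, so $W$ and $U$ split into subspaces $W_j$ and $U_j$ of weight $j$. Weights add under products and are preserved by contractions. We shall repeatedly use two consequences:
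\begin{itemize}
\item a tensor of weight $-j$ lies in $W$ if and only if it is orthogonal to $U_j$;
\item a rank-two tensor $B$ whose terms all have weight at least 2 equals $B_*\xi\xi$, where $B_*:=\ip{B}{\zeta\zeta}$, because terms of weight at least 3 vanish.
\end{itemize}
Every class is also preserved by the exchange $\xi\leftrightarrow\zeta$, $e_2\to-e_2$, and by rotations of $e_1,e_2$. The following standard cyclicity property lets us pass from one component to all of them.

\medskip\noindent\textbf{Lemma.} \emph{Let $Y$ be an irreducible Lorentz module, and let $0\neq y\in Y$ be fixed by the null rotations about $\xi$. If an equivariant bilinear map $\Phi:\Sym\times Y\to\mathcal T$ satisfies $\Phi(\zeta\zeta,y)\in W$, then all its values lie in $W$.}

\medskip
Indeed, these null rotations carry $\zeta$ to every null $z$ with $\ip{z}{\xi}=1$, and the tensors $zz$ span $\Sym$. So $\Phi(\Sym,y)\subset W$. The vectors with this property form a nonzero submodule, which must be $Y$.

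\subsection{Three families of flat connections}
\label{sec:waves}
The following distortions satisfy Eq.~\eqref{eq:flat}, as verified in Appendix~\ref{app:flat}.
\begin{enumerate}
\item[(I)] For any $h(x,y)$, any $\alpha$, and any $N_0$ of weight 2 with constant frame components,
\begin{equation}\label{eq:I}
N=N_0+\tfrac12h_i\,n_\alpha(e_i).
\end{equation}
\item[(II)] For $h=-x^2-y^2$, where $\lc G=2\xi\xi$, there is a solution $N\in\sS$ whose terms all have weight at least 1.
\item[(III)] Let $J=e_1e_2-e_2e_1$. The general element of $\sV$ of weight 1 is
\begin{equation}
q_{\lambda\mu\nu}=a\,g_{\lambda\mu}\xi_\nu+b\,g_{\lambda\nu}\xi_\mu+c\,g_{\mu\nu}\xi_\lambda
+d\,(\xi_\lambda J_{\mu\nu}+\xi_\mu J_{\nu\lambda}+\xi_\nu J_{\lambda\mu}).
\end{equation}
If $(b+c)d=0$, a solution is
\begin{equation}\label{eq:III}
N=fq,\qquad f=\frac1{1-(b-c)u},\qquad h=(bc-d^2)f^2(x^2+y^2).
\end{equation}
It has $\lc G=2(d^2-bc)f^2\,\xi\xi$.
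\end{enumerate}

\subsection{Exclusion of the remaining classes: proof of (C)}
\label{sec:C}
Assume that $W$ contains $\sS$ or $\sH_0$ and has no null solution. We show that $W$ is in Table~\ref{tab} or is unimodular. Below, $P$, $M_0$, and $M_1$ have constant frame components.

\subsubsection{The linear condition}
We first show that $n_\beta(e)\in W$ for some real $\beta$. If $\sH_0\subset W$, take $\beta=0$. Otherwise $\sS\subset W$, and wave (II) is admissible. On it, take $M=xP$ with $P\in U_2$. The terms of Eqs.~\eqref{eq:EX} containing $N$ or $\omega$ have weight at least 3. Hence $E$ and $X$ are multiples of $\xi\xi$, with
\begin{equation}\label{eq:lin}
E_*=\ip{P}{\zeta\zeta e_1},\qquad X_*=-\ip{P}{\Sigma_0(e_1,\zeta\zeta)}.
\end{equation}
If $E_*=0\neq X_*$ for some $P$, a multiple of $M$ gives a null solution. So the two linear functionals on $U_2$ satisfy $X_*=\beta E_*$ for some $\beta$. This says that $\Sigma_\beta(e_1,\zeta\zeta)\in W$, and hence $n_\beta(e)\in W$.

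Now wave (I) is admissible with parameter $\beta$, $N_0=0$, and $h=-x^2$. On it, take $M=uP$ with $P\in U_1$. The terms containing $N$ or $\omega$ vanish again, and Eq.~\eqref{eq:lin} holds with $\xi$ in place of $e_1$. The same argument gives a real $\alpha$ with $\Sigma_\alpha(\xi,\zeta\zeta)\in W$. If $\zeta\zeta\xi\in W$, every $\alpha$ works, and we choose $\alpha=0$. The Lemma, with $y=\xi$, gives
\begin{equation}\label{eq:core}
\Sigma_\alpha(p,k)\in W\qquad\text{for all }p\in V,\ k\in\Sym .
\end{equation}
Since $D_\sigma M\in U$, the identity \eqref{eq:key} now implies, for any multiplier,
\begin{equation}\label{eq:Xstar}
X_*=\ip{M}{\rho_\alpha(\zeta\zeta)N}\qquad\text{whenever }E=0.
\end{equation}

\subsubsection{The nonlinear condition on the tensor parts}
We claim that
\begin{equation}\label{eq:claim}
\rho_\alpha(\zeta\zeta)N_0\in W
\end{equation}
holds $(i)$ for every $N_0\in W_2$ if $\zeta\zeta\xi\notin W$, and $(ii)$ for $N_0=n_0(e)$ if $\zeta\zeta\xi\in W$.

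Suppose not. Then $r_0:=\ip{M_0}{\rho_\alpha(\zeta\zeta)N_0}\neq0$ for some $M_0\in U_0$. Wave (I) is admissible by Eq.~\eqref{eq:core}. For $M=M_0$, both $E$ and $X$ have weight 2, and $E_*=c_0+c_ih_i$ with constants independent of $h$. We arrange $E=0$ as follows.

In case $(i)$, choose a transverse unit vector $m$ with $c_im_i=0$, and let $h$ depend only on $s=m_1x+m_2y$. Choose $P\in U_1$ with $\ip{P}{\zeta\zeta\xi}=1$, and set $M=M_0-c_0uP$.

In case $(ii)$, the Lemma gives $\Sym\otimes V\subset W$, so $M_0\in(\Lambda^2\oplus\mathbb Rg)\otimes V$. Since $\alpha=0$, we have $N\in\sK$. Thus $E$ has no component in $\Sym$. Being a multiple of $\xi\xi$, it vanishes. We keep $M=M_0$ and let $h$ depend only on $s=x$.

In both cases Eq.~\eqref{eq:Xstar} gives $X_*=r_0+r_1h'(s)$, with $r_1$ constant. The only remaining field equation is
\begin{equation}
-\tfrac12h''=r_0+r_1h' .
\end{equation}
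A solution with $h'(0)=0$ has $h''(0)\neq0$, and is therefore a null solution. This contradiction proves the claim.

When $\alpha=0$, the claim and the Lemma, with $y=n_0(e)\in\sH_0$, show that $W$ contains $\rho_0(k)n_0(e)=-(e\xi-\xi e)\otimes(k\cdot\xi)$ for all $k\in\Sym$. The vector $k\cdot\xi$ is arbitrary and $\Lambda^2$ is irreducible. Hence
\begin{equation}\label{eq:K}
\alpha=0\quad\Longrightarrow\quad\sK\subset W .
\end{equation}
In case $(ii)$, $W$ thus contains $(\Sym\oplus\Lambda^2)\otimes V$. It is then unconstrained or defined by $Q_\mu=0$, and we are done.

Assume case $(i)$ from now on. We show that
\begin{equation}\label{eq:big}
\rho_\alpha(k)\big(W\cap(\sS\oplus\sH)\big)\subset W\qquad\text{for all }k\in\Sym .
\end{equation}
In each irreducible summand of $W\cap\sH$ the top weight is 2. Vectors of top weight are fixed by the null rotations about $\xi$, so the Lemma applies.

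If $\sS\subset W$, consider the image of $\rho_\alpha(\zeta\zeta)\xi\xi\xi$ in $\mathcal T/W$, which has weight 1. The generators of null rotations about $\zeta$ annihilate $\zeta\zeta$ and send $\xi\xi\xi$ into $W_2$. By Eq.~\eqref{eq:claim}, they annihilate this image. They are lowering operators of $\mathfrak{sl}(2,\mathbb R)$ subalgebras containing the boost, and are therefore injective on positive weights. So the image vanishes, and the Lemma applies with $y=\xi\xi\xi$.

\subsubsection{The case $\xi\xi e\in W$}
Here $n_0(e)=n_\alpha(e)-\alpha\,\xi\xi e\in W$, so $\sH_0\subset W$. The tensor $\xi\xi e$ has nonzero components in $\sS$ and in $\sH$. The latter is symmetric in its first two indices, and so is not in $\sH_0$. Hence $\sS\oplus\sH\subset W$.

Applying $\rho_\alpha(\zeta\zeta)$ to $e\xi\xi$, $\xi e\xi$, and $\xi\xi e$, we find that $W$ contains
\begin{equation}\label{eq:three}
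\alpha\,e\zeta\xi-e\xi\zeta,\qquad-\alpha\,\zeta e\xi-\xi e\zeta,\qquad\alpha(\xi\zeta e-\zeta\xi e).
\end{equation}
For $\alpha\neq0$, the last tensor is trace-free and has a nonzero totally antisymmetric part. So $W$ contains all three-forms. For $\alpha=0$, this follows from Eq.~\eqref{eq:K}. Thus $W$ is defined by linear relations among the three traces
\begin{equation}
\big(N^\lambda{}_{\lambda\mu},\ N^\lambda{}_{\mu\lambda},\ N_\mu{}^\lambda{}_\lambda\big).
\end{equation}
On the first two tensors in Eq.~\eqref{eq:three}, these equal $(0,0,\alpha-1)e_\mu$ and $(0,-\alpha-1,0)e_\mu$. The relations can therefore involve only $Q_\mu$ if $\alpha^2\neq1$, only $Q_\mu$ and $Z_\mu$ if $\alpha=-1$, and only $Q_\mu$ and $Z^*_\mu$ if $\alpha=1$. Every such class is in Table~\ref{tab} or is unimodular.

\subsubsection{The case $\xi\xi e\notin W$}
If $\alpha\neq0$, then $n_\alpha(e)$ has a nonzero component in $\sS$, so $\sS\subset W$. By Eq.~\eqref{eq:big}, $W$ contains
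\begin{equation}
\rho_\alpha(e\zeta+\zeta e)\,\xi\xi\xi=-\alpha\,n_\alpha(e)+(\alpha^2-1)\,\xi\xi e .
\end{equation}
Consequently
\begin{equation}
\alpha\in\{0,-1,1\}.
\end{equation}
These values will give the three rows of Table~\ref{tab}.

We next extend Eq.~\eqref{eq:big} to $W\cap\sV$. This module is determined by the space $\Pi\subset\mathbb R^4$ of the $(a,b,c,d)$ for which $q\in W$.
\begin{itemize}
\item If $\alpha=0$, Eq.~\eqref{eq:K} shows that $\Pi$ contains $(0,1,-1,0)$ and $(0,0,0,1)$. It is spanned by these and by elements of the form $(a,b,b,0)$.
\item If $\alpha=-1$, the tensor $\Sigma_{-1}(\xi,\zeta\zeta)\in W$ has no totally antisymmetric part, and only its third trace is nonzero. Hence $(1,1,-5,0)\in\Pi$. For $\alpha=1$ one finds likewise $(1,-5,1,0)\in\Pi$. In both cases, $\Pi$ is spanned by this element and by elements with $b+c=0$.
\end{itemize}
So $\Pi$ is always spanned by elements with $(b+c)d=0$ and either $d^2\neq bc$ or $b=c=d=0$. By the Lemma, it suffices to prove $\rho_\alpha(\zeta\zeta)q\in W$ for these. If $b=c=d=0$, this is immediate, since $\rho_\alpha(\zeta\zeta)(g\otimes\xi)=-g\otimes\zeta$.

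Let $d^2\neq bc$, and suppose that $r_0:=\ip{M_1}{\rho_\alpha(\zeta\zeta)q}\neq0$ for some $M_1\in U_1$. Since $\zeta\zeta e_1\notin W$, there is $P\in U_2$ with $\ip{P}{\zeta\zeta e_1}=1$. On wave (III), take
\begin{equation}
M=\frac{2(d^2-bc)}{r_0}\,f(u)\,M_1+x\,\psi(u)\,P .
\end{equation}
All terms of $E$ and $X$ have weight at least 2. Those containing $\omega$, $\psi'$, or a product of $N$ and $P$ vanish. Hence $E_*=\epsilon(u)+\psi(u)$, with $\epsilon$ independent of $\psi$, and we choose $\psi=-\epsilon$. Equation~\eqref{eq:Xstar} then gives $X_*=2(d^2-bc)f^2$, so $X=\lc G\neq0$. This is a null solution, a contradiction.

Thus $W$ is invariant under $\rho_\alpha(k)$ for all $k\in\Sym$. It remains to list the invariant classes.

If $\alpha=0$, these operators act only on the last index, where they generate the full matrix algebra. So $W=\mathfrak m\otimes V$ for a submodule $\mathfrak m$ of $\Lambda^2\oplus\Sym\oplus\mathbb Rg$. By Eq.~\eqref{eq:K}, $\mathfrak m$ contains $\Lambda^2$. The four possibilities are the metric row.

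If $\alpha=-1$, then $\rho_{-1}(k)$ is the usual action of the matrix $k$ on tensors of type $(1,2)$. Together with the Lorentz generators, these matrices span $\mathfrak{sl}(4,\mathbb R)$. Under this algebra, $N^\lambda{}_{\mu\nu}$ splits into absolutely irreducible parts: the trace-free part symmetric in $\mu\nu$ (dimension 36), $\tilde T$ (dimension 20), and the two covectors $Q_\mu$, $Z_\mu$. The first part contains $n_{-1}(e)$ and so lies in $W$. Therefore $W$ is defined by linear relations between $Q_\mu$ and $Z_\mu$, with or without $\tilde T=0$. If the relations imply $Z_\mu=0$, the class is unimodular. Otherwise it is in the symmetric row.

If $\alpha=1$, use $n_\alpha^*=n_{-\alpha}$ and $(\rho_\alpha(k)N)^*=\rho_{-\alpha}(k)N^*$ to obtain the conjugate classes. This completes the proof of (C).

\subsection{Other Lagrangians}
\label{sec:other}
Replace $\mathbb G$ in Eq.~\eqref{eq:action} by any local Lagrangian $\mathcal L(g,\Gamma)$, of any derivative order. Say that $\mathcal L$ \emph{represents GR on $W$} if two conditions hold, as they do in TEGR and STEGR. First, every metric locally has an admissible connection. Second, for each conserved source, an admissible pair solves the field equations for some $M$ exactly when $\lc G=\kappa\mathfrak T$.

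\medskip\noindent\textbf{Corollary.} \emph{Some Lagrangian represents GR on $W$ if and only if $W$ is in Table~\ref{tab}.}

\medskip
For the classes in the table, $\mathbb G$ does so by Sec.~\ref{sec:A}. In case (D), the first condition fails. In cases (B) and (C), there are an admissible pair and a multiplier $M$ with $E=0$ and $X=\lc G\not\equiv0$. If $\mathcal L$ represented GR, this pair would solve its equations with source $\mathfrak T=\lc G/\kappa$ and some multiplier $M'$. The multiplier enters only through the linear expressions \eqref{eq:EX}. So the same pair would solve the vacuum equations with multiplier $M'+M$, contradicting the second condition.

\subsection{Two examples}
\label{sec:ex}
\emph{An interpolating family.} For $\alpha\neq0$, consider the class
\begin{equation}\label{eq:interp}
2\alpha\,T_{\lambda\mu\nu}=(1+\alpha)\,(Q_{\nu\lambda\mu}-Q_{\mu\lambda\nu}).
\end{equation}
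It is spanned by the tensors $\Sigma_\alpha(p,k)$ with $k$ symmetric. It gives STEGR at $\alpha=-1$ and its conjugate at $\alpha=1$, while $\Sigma_0(p,k)$ is metric compatible. In the theory linearized about Minkowski spacetime with $N=M=0$, every $k$ is admissible with $w=\alpha k$, and Eq.~\eqref{eq:key} shows that $E=0$ implies $X=0$. So the whole family reproduces linearized GR.

The full theory behaves differently. Let $e=e_1$, $h=h(x)$, $\mu\in\mathbb R$, and
\begin{subequations}
\begin{align}
N&=\tfrac12h'\,n_\alpha(e),\\
M&=\mu\,e\wedge\xi\wedge\zeta-\alpha\mu h\Big(\xi\xi e-\frac{1+\alpha}2\,e\xi\xi-\frac{1-\alpha}2\,\xi e\xi\Big),
\end{align}
\end{subequations}
where the wedge is the signed sum of six terms. Both terms of $M$ annihilate every $\Sigma_\alpha(p,k)$. Equations~\eqref{eq:EX} give $E=0$ and $X=(1-\alpha^2)\mu h'\,\xi\xi$. Hence
\begin{equation}
h=\exp\big[2(\alpha^2-1)\mu x\big]
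\end{equation}
is an exact vacuum solution. For $\mu\neq0$, it is Ricci-flat only at $\alpha=\pm1$.

\emph{Spherical symmetry.} By part (A), the Birkhoff theorem holds for every class in Table~\ref{tab}, with no symmetry assumption on the connection. In Cartesian Kerr--Schild coordinates, the Schwarzschild metric is $g=\eta+(2m/r)\,ll$, with $l$ null and $\det g=-1$. The coframes
\begin{equation}
\theta^a=\dd x^a+(1+\alpha)\frac mr\,l^a\,l_\mu\dd x^\mu
\end{equation}
all have $Q_\mu=0$. For $\alpha=0,-1,1$ they have, respectively, $Q=0$, $T=0$, and $T^*=0$. They therefore realize the Schwarzschild solution in every class of the three rows.

\section{Conclusions and perspectives}
\label{sec:end}
We have turned the equivalence discussed in Ref.~\cite{CDF} into a necessary and sufficient condition for all linear teleparallel geometries. Up to rescaling and conjugation, GR is carried only by the four geometries \eqref{eq:four}, and TEGR and STEGR are the two minimal ones. Other conditions may still be used to select a connection after the GTEGR equations have been derived, wherever they can be solved. They cannot be used to define the geometry on which the action is varied.

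The theorem is local, and it concerns flat connections, linear algebraic constraints, and matter without hypermomentum. Several questions remain.
\begin{itemize}
\item Which nonlinear or differential constraints give GR? What happens if only some irreducible parts of the curvature are set to zero?
\item We required the exact equality of the sets of solutions. For classes with few constraints, $E=0$ is overdetermined, so the additional solutions may be confined to special connections. Which excluded classes agree with GR on generic connections?
\item Since $\mathbb G$ is invariant under rescaling and conjugation, the functionals $\int\sqrt{-g}f(\mathbb G)$ on Table~\ref{tab} reduce to four. They are $f(T)$, $f(Q)$, unconstrained $f(\mathbb G)$, and $f(\mathbb G)$ with $T_\mu=0$. How many degrees of freedom does the last one have?
\end{itemize}

\appendix
\section{Derivation of the flat connections}
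\label{app:flat}
\emph{Family (I).} Write $N_0=B\,\dd u+\xi\xi\,(c_1\dd x+c_2\dd y)$, where $B$ is a constant matrix of weight 1. By Eq.~\eqref{eq:omega}, the full connection form in the null frame is
\begin{equation}
\omega+N=B\,\dd u+\xi\xi\;\dd\big(c_1x+c_2y+\tfrac\alpha2h\big).
\end{equation}
It is closed, and $[B,\xi\xi]$ vanishes because it has weight 3. So the connection is flat.

\emph{Family (II).} In coordinates $(u,\bar v,\bar x,\bar y)$, take $\Gamma=0$ and the Hessian metric
\begin{equation}
g_{\mu\nu}=\partial_\mu\partial_\nu\Psi,\qquad\Psi=u\bar v+\tfrac12\big(e^{2u}\bar x^2+e^{-2u}\bar y^2\big).
\end{equation}
The substitution $x=e^u\bar x$, $y=e^{-u}\bar y$, $v=\bar v+\frac12(x^2-y^2)$ gives Eq.~\eqref{eq:pp} with $h=-x^2-y^2$. The distortion $N_{\lambda\mu\nu}=-\frac12\partial_\lambda\partial_\mu\partial_\nu\Psi$ is totally symmetric. It is trace-free because $\det g=-1$. Each of its terms contains $\dd u$ and none contains $\dd\bar v$, so all have weight at least 1.

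\emph{Family (III).} The tensor $q$ is built from $g$, the volume form, and $\xi$, so $Dq=0$. Let $q(z)$ be the matrix obtained by contracting its last index with $z$. Regard $J$ as a transverse matrix with $J^2=-1$, and put $B=b-dJ$, $C=c+dJ$. Then
\begin{equation}
q(\zeta)=a+b\,\zeta\xi+c\,\xi\zeta+dJ,\qquad q(\xi)=(b+c)\,\xi\xi,\qquad q(e)=(Be)\xi+\xi(Ce).
\end{equation}
The commutators are $[q(\xi),q(e)]=0$ and
\begin{subequations}
\begin{align}
[q(\zeta),q(\xi)]&=(c-b)\,q(\xi),\\
[q(\zeta),q(e)]&=-(B^2e)\xi+\xi(C^2e),\\
[q(e_1),q(e_2)]&=\big(\ip{Ce_1}{Be_2}-\ip{Ce_2}{Be_1}\big)\,\xi\xi .
\end{align}
\end{subequations}
The last one vanishes, because $C^{\rm T}B=bc-d^2-(b+c)dJ$ is symmetric when $(b+c)d=0$. The only nonzero components of the Riemann two-form are $\lc R(\zeta,e_j)=-\lc R(e_j,\zeta)=\frac12h_{ij}(e_i\xi-\xi e_i)$.

The $(\zeta,\xi)$ component of Eq.~\eqref{eq:flat} now follows from $f'=(b-c)f^2$. Furthermore, $(b-c)B-B^2=d^2-bc$ and $(b-c)C+C^2=bc-d^2$. The $(\zeta,e_j)$ component therefore becomes
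\begin{equation}
\big[\tfrac12h_{ij}+(d^2-bc)f^2\delta_{ij}\big](e_i\xi-\xi e_i)=0,
\end{equation}
which holds by Eq.~\eqref{eq:III}.

\section{Derivation of the obstruction (D)}
\label{app:finite}
Suppose that $W$ contains neither $\sS$ nor $\sH_0$. By irreducibility, it meets both trivially. Let $(g,\Gamma)$ be admissible with $g$ Ricci-flat, and put $L_\nu=N_\nu-\frac14({\rm tr}\,N_\nu)1$. The trace-free part of Eq.~\eqref{eq:flat} is
\begin{equation}\label{eq:L}
D_\rho L_\nu-D_\nu L_\rho+[L_\rho,L_\nu]=-\lc R_{\rho\nu},
\end{equation}
and its right-hand side is a Weyl tensor. The field $L$ takes values in the space $W'$ of elements of $(W\cap\sH)\oplus\sV$ that are trace-free in their first two indices. Modulo Weyl tensors, Eq.~\eqref{eq:L} is a first-order system for $L$. We show that it is of finite type.

\emph{The symbol is injective for every complex covector $p\neq0$.} Let $L\in W'\otimes\mathbb C$, and suppose that $p_\rho L_\nu-p_\nu L_\rho$ is a Weyl tensor. Its part symmetric in the matrix indices vanishes, so $L_{(\lambda\mu)\nu}=s_{\lambda\mu}p_\nu$ with $s$ trace-free. Since $L$ has no component in $\sS$, the cubic $L(z,z,z)=s(z,z)\,p(z)$ is divisible by the irreducible quadric $g(z,z)$. Hence $s=0$.

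So $L$ lies in the complexification of $\sK$. Since $W\cap\sH_0=0$, it lies in that of $\sK\cap\sV$, that is,
\begin{equation}
L_{\lambda\mu\nu}=g_{\lambda\nu}r_\mu-g_{\mu\nu}r_\lambda+\text{a three-form}.
\end{equation}
The module $V\otimes\sV$ contains neither of the Weyl representations $(2,0)$ and $(0,2)$. Thus $p_\rho L_\nu-p_\nu L_\rho=0$, and $L_\nu=Ap_\nu$ for an antisymmetric matrix $A$. Contracting the last two indices with a null vector $z$ gives $p(z)\,Az=r(z)\,z$. Every null $z$ with $p(z)\neq0$ is then an eigenvector of $A$. These vectors are dense in the complex null cone, which is not contained in finitely many proper subspaces. So $A$ is a multiple of the identity, and being antisymmetric it vanishes.

\emph{Prolongation.} We use the classical argument for such symbols \cite{Smith}. The maximal minors of the symbol have no common zero other than $p=0$. By the Nullstellensatz, their ideal contains all monomials of some degree $m\geq2$. By Cramer's rule, the symmetrized $m$th derivatives of $L$ are then constant linear combinations of the symmetrized $(m-1)$th derivatives of the principal part of the system, up to commutators of derivatives.

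The system expresses its principal part quadratically in $L$. The commutators involve at most $m-2$ derivatives of the curvature and of $L$. By Eq.~\eqref{eq:L}, all these terms are polynomial in
\begin{equation}
\mathcal Y=(L,DL,\dots,D^{m-1}L).
\end{equation}
Hence, in an oriented orthonormal or null frame, both $D\mathcal Y$ and the Riemann tensor are polynomials in $\mathcal Y$. Their coefficients are constants depending only on $W$.

\emph{Plane waves.} Take the Ricci-flat metric \eqref{eq:pp} with $h=\chi(u)(x^2-y^2)$, and suppose it has an admissible connection near the origin. Along $x=y=v=0$ the null frame is parallel and the tangent is $\zeta$. There $\mathcal Y$ solves a fixed autonomous polynomial system of ordinary differential equations. The profile $\chi(u)$ is a component of the curvature, and hence a fixed polynomial in $\mathcal Y(u)$.

If $\mathcal Y$ has $K$ components, it follows that $\big(\chi(0),\chi'(0),\dots,\chi^{(K)}(0)\big)$ lies in the image of a fixed polynomial map $\mathbb R^K\to\mathbb R^{K+1}$. This image has measure zero. A polynomial $\chi$ whose derivatives at $0$ lie outside it gives the wave required in (D).

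\end{document}
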